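\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\def\d{\partial}
\def\e{\epsilon}
\def\g{\gamma}
\def\s{\sigma}
\def\t{\tau}
\def\Sig{\Sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of the Framing Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Igusa's Framing Principle for higher
FR-torsion, for all fiberwise generalized Morse functions and with
Hermitian coefficients. The error in the formula is a primitive
cohomology class on the space of generalized Morse functions on a
cylinder. A dimension count shows that one family of spheres
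detects all such classes.
\end{abstract}

\subjclass[2020]{Primary 57R45; Secondary 57R50, 19J10}
\keywords{higher Franz-Reidemeister torsion, generalized Morse
functions, framed functions, primitive classes}

\maketitle

\section*{Introduction}

This paper contains a new proof of the Framing Principle, the main
theorem of Igusa's memoir \cite{I05}. That theorem computes the
higher Franz-Reidemeister (FR) torsion of a smooth bundle from a
fiberwise generalized Morse function. The difficulty in the original
proof comes from birth-death points. Here we do not analyze these
points or deform the singular set.

\subsection{Higher FR-torsion}

Let $p:E\to B$ be a smooth bundle over a closed connected manifold,
with compact fiber $M$ and $\d M=\d_0M\sqcup\d_1M$. Let $\F$ be a
Hermitian coefficient system (a flat unitary bundle) of rank $r$ on
$E$. We call $\F$ \emph{admissible} if the action of $\pi_1B$ on
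$H_\ast(M,\d_0M;\F)$ satisfies one of the following.
\begin{enumerate}
\item[a)] It is trivial.
\item[b)] It is upper triangular (it has a filtration with trivial
subquotients) and $r=1$.
\end{enumerate}
The critical points of a fiberwise generalized Morse function (GMF)
$f:E\to I=[0,1]$ generate a family of based chain complexes
$C_\ast(f;\F)$. For admissible $\F$, the theory of Igusa and Klein
\cite{I02} gives classes
\[
  \t_k(f;\F):=\t_k(C_\ast(f;\F))\in H^{2k}(B;\RR),\qquad k\geq1.
\]
The \emph{higher FR-torsion} $\t_k(E,\d_0E;\F)$ is the common value
of these classes for framed $f$.

\subsection{Framing Principle}

Let $\Sig(f)$ be the fiberwise singular set of $f$, let $\g_f$ be
the stable negative eigenspace bundle over it, and let
$p^\Sig_\ast$ be the push-down from $\Sig(f)$ to $B$.

\begin{thm}[Framing Principle]\label{thm:FP}
If $\F$ is admissible and $f$ is any fiberwise GMF then
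\begin{align*}
 \t_{2k}(E,\d_0E;\F)&=\t_{2k}(f;\F)+r(-1)^k\zeta(2k+1)\,
   p^\Sig_\ast\bigl(\tfrac12ch_{2k}(\g_f\otimes\CC)\bigr),
   &&k\geq1,\\
 \t_{2k+1}(E,\d_0E;\F)&=\t_{2k+1}(f;\F),&&k\geq0.
\end{align*}
\end{thm}

In \cite{I05}, $f$ is assumed to be oriented. We do not need this.

Igusa first proved the formula in \cite{I02}, for functions which
are framed along the birth-death set. For the general case
\cite{I05} he encloses the singular set in convex sets and splits
the chain complex into local pieces. This shows that both sides are
invariant under stratified deformation of $\Sig(f)$. A sequence of
surgeries on $\Sig(f)$ then reduces the problem to the earlier case.
We know of no other proof of the general statement. For fiberwise
Morse functions there are analytic counterparts, due to Bismut and
Goette \cite{BG} and Goette \cite{G}. A recent application is given
in \cite{AIS}.

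\subsection{Method of proof}

We embed $E$ in a trivial bundle of cylinders $B\times X\times I$
and extend $f$ so that all new critical points are framed. The error
in the Framing Principle is then pulled back from the space $\G$ of
GMFs on $X\times I$. Stacking cylinders makes $\G$ an H-space, and
the error is a primitive class. By counting dimensions we find that
every primitive class is a push-down from the singular set. So it
suffices to check one family with a single unframed Morse point.

We quote the construction and formal properties of higher torsion,
and its value on circle bundles, from \cite{I02}. We also quote
three theorems which do not involve torsion: the Framed Function
Theorem, Igusa's $h$-principle for GMFs, and the Milnor-Moore
theorem. We assume no special case of the Framing Principle, no
formula for sphere bundles of higher dimension, and no lemma proved
in \cite{I05}. The transfer theorem of \cite{I05} is neither used
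nor reproved.

Several of the ideas have precedents. Igusa tests additive
invariants on rational generators of an H-space in \cite{I08}. There
the H-space consists of $h$-cobordisms, and the Framing Principle is
an input. Additivity is also combined with the rational triviality
of $Q(S^0)$ in one step of \cite{I05}. Lemma~\ref{lem:rank} is the
rational part of the calculation in \cite{I84b}, and our test family
is a relative of Waldhausen's rigid tubes \cite{W}.

Outline:
\begin{enumerate}
\item Properties of higher FR torsion
\item Additive classes
\item Proof of the Framing Principle
\end{enumerate}

\section{Properties of higher FR torsion}

\begin{enumerate}
\item Generalized Morse functions
\item Families of chain complexes
\item Basic properties
\end{enumerate}

This section states what we take from the existing theory and proves
two easy lemmas. The base may be any compact manifold. We omit $\F$
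from the notation when it is the trivial system $\CC$, and we omit
$\d_0E$ when it is empty.

\subsection{Generalized Morse functions}

By a \emph{fiberwise GMF} we mean a smooth function $f:E\to I$ with
$f^{-1}(j)=\d_jE$ for $j=0,1$, whose fiberwise critical points are
interior and are either Morse points or generically unfolded
birth-death points. Any other compact interval may replace $I$.

The set $\Sig(f)$ is a manifold of the same dimension as $B$. At a
birth-death point the third derivative orients the kernel of the
Hessian. So the negative eigenspaces of the Hessian fit together to
form a stable vector bundle $\g_f$ on $\Sig(f)$. A \emph{framing} of
$f$ is a framing of these eigenspaces whose last vector becomes the
positive kernel vector where the index drops. It trivializes $\g_f$.

The \emph{push-down}
$p_\ast^\Sig:H^\ast(\Sig(f);\RR)\to H^\ast(B;\RR)$ is the sum over
the sheets of $\Sig(f)\to B$, where a sheet of index $i$ has sign
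$(-1)^i$. It is a sum over the components of $\Sig(f)$, and it
commutes with pull-back along maps to $B$ which are transverse to
the birth-death set.

\begin{thm}[Framed Function Theorem {\cite{I87},
\cite[Theorem 1.1.1]{EM12}}]\label{thm:FFT}
Let $A\subseteq E$ be a closed set containing $\d_0E\cup\d_1E$. A
fiberwise framed function defined near $A$ agrees near $A$ with a
fiberwise framed function defined on all of $E$.
\end{thm}

We use the version of Eliashberg and Mishachev, which has no
dimension restriction. So we never need to stabilize the fiber. This
theorem and Theorem~\ref{thm:h} are usually stated for real valued
functions. To get our condition on the range, identify $\RR$ with
$(0,1)$.

\subsection{Families of chain complexes}\label{subsec:complex}

We recall how $C_\ast(f;\F)$ is defined (\cite{I02}, reviewed in
\cite[\S2]{I05}). Choose a vertical metric which is standard near
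the critical points. Let $\s$ be a small simplex in $B$, transverse
to the birth-death set. Gradient trajectories give a partial
ordering of the components of $\Sig(f)|\s$. For a downward closed
set $Q$ of components, let $E^Q\subseteq E|\s$ consist of the points
which flow down to $Q\cup\d_0E$. These sets and the faces of $\s$
filter the singular complex of $(E|\s,\d_0E|\s)$ with coefficients
in $\F$.

The layer of this filtration belonging to a component $x$ and a face
of $\s$ is acyclic if $x$ contains a birth-death point. Otherwise,
intersection with the ascending disks of $x$ identifies its homology
with $\F_x\otimes o_x$, where $o_x$ is the orientation line of the
negative eigenspace. The family $C_\ast(f;\F)$ is the minimal model
of this system of filtered complexes. It defines a map from $B$ to
the Whitehead space $Wh(M_r(\CC),U(r))$. Up to homotopy, this map is
independent of the metric and is unchanged by filtered
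quasi-isomorphisms which respect the above identifications.

For acyclic families, $\t_k$ is the pull-back of a universal class.
For other admissible families one first takes the canonical cone,
which is acyclic.

\begin{rem}[orientations are not needed]
An orientation of $f$ is used only to choose a unitary basis of
$\F_x\otimes o_x$. For unoriented $f$ we make this choice separately
over each simplex. Since $-1\in U(r)$, the changes of basis are
still $U(r)$-monomial, and cancelling pairs still have incidence in
$U(r)$. This is all that the definition of $Wh(M_r(\CC),U(r))$
requires. So $C_\ast(f;\F)$ is defined for every fiberwise GMF, and
it is the usual family when $f$ is oriented.
\end{rem}

\subsection{Basic properties}

We use four facts from \cite{I02}.
\begin{enumerate}
\item[(T1)] \emph{Naturality.} The class $\t_k(f;\F)$ commutes with
transverse pull-back, so it is invariant under homotopy through
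fiberwise GMFs. It is zero if $C_\ast(f;\F)$ is a constant family.

\item[(T2)] \emph{Additivity.} Suppose that $c$ is a regular value
of $f$ on every fiber. Suppose that $E$, $E_1=f^{-1}[0,c]$ and
$E_2=f^{-1}[c,1]$ all satisfy a), or all satisfy b). Then
\[
  \t_k(f;\F)=\t_k(f|E_1;\F)+\t_k(f|E_2;\F).
\]
This is the Splitting Lemma for the subcomplex $C_\ast(f|E_1;\F)$,
whose quotient is $C_\ast(f|E_2;\F)$ by excision.

\item[(T3)] \emph{Unitary invariance.} If $C$ is an acyclic family
of based $\CC$-complexes over $B$ and $V$ is a Hermitian coefficient
system of rank $r$ on $B$, then $\t_k(C\otimes V)=r\t_k(C)$. This is
visible in the definition. One deforms $C$ to a family of invertible
matrices, and the cocycle for $\t_k$ is then given on each simplex
by integrals of traces which are invariant under constant unitary
change of basis. Tensor the deformation with $V$. On each simplex
the result is a sum of $r$ copies of the original.

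\item[(T4)] \emph{Circle bundles} \cite[\S5.7]{I02}. For the unit
circle bundle of a complex line bundle $\lambda$,
\[
  \t_{2k}(S(\lambda))=(-1)^{k+1}\zeta(2k+1)\,ch_{2k}(\lambda).
\]
\end{enumerate}
By (T1) and Theorem~\ref{thm:FFT}, applied over $B\times I$, all
framed functions on $E$ have the same torsion.

\begin{lem}[ordered Morse functions]\label{lem:ordered}
Suppose that $\Sig(f)$ is a union of sections of Morse points, with
orientable negative eigenspace bundles and distinct constant
critical values. Then the system $\CC$ satisfies {\rm b)} and
$\t_k(f)=0$.
\end{lem}

\begin{proof}
If there is one section, $C_\ast(f)$ is a constant family with one
generator. In general, cut along regular levels. Condition b)
follows from the exact homology sequences, and we use (T1) and (T2).
\end{proof}

The next lemma is a variant of the familiar invariance under
positive suspension.

\begin{lem}[positive normal directions]\label{lem:normal}
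Let $f$ be a fiberwise GMF on $N\to B$. Let $E\subseteq N$ be a
subbundle which contains $\Sig(f)$, with $\d_jE=E\cap\d_jN$. Suppose
that, on a fiberwise tubular neighborhood of $E$,
\[
  f(x,y)=f(x)+\phi(x)|y|^2,
\]
where $x\in E$, $y$ is the normal coordinate and $\phi>0$ on
$\Sig(f)$. Then $C_\ast(f;\F)\simeq C_\ast(f|E;\F)$.
\end{lem}

\begin{proof}
Rescale $y$ so that $\phi=1$ near $\Sig(f)$. Near $E$, use the
metric given by a standard metric on $E$ and an orthogonal
connection on the normal bundle. Then the gradient is tangent to
$E$, and near $\Sig(f)$ its normal component is $2y$. So every
trajectory which goes up to a critical point lies in $E$. It follows
that $f$ and $f|E$ have the same partial orderings, that
$E^Q=E\cap N^Q$, and that the ascending disks of $f$ meet $E$
transversely in those of $f|E$. Hence the inclusion induces an
isomorphism on the homology of each layer and respects the
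identifications with $\F_x\otimes o_x$.
\end{proof}

\section{Additive classes}\label{sec:additive}

\begin{enumerate}
\item GMFs on a cylinder
\item The dimension count
\end{enumerate}

Torsion plays no role in this section. Homology and cohomology have
real coefficients unless others are shown. Fix $k\geq1$ and put
$q=2k$ and $m=q+2$. Let $X$ be a closed oriented manifold with
$\dim X>2m$. Put $W=X\times I$ and $n=\dim W$, and let $s:W\to I$ be
the projection. We will use the finite dimensional vector space
\[
  \mathcal H=\bigoplus_{j>0}H^j(BO)\otimes H^{q-j}(X)
  \ \subseteq\ H^q(BO\times X).
\]

\subsection{GMFs on a cylinder}

Let $\G$ be the space of GMFs $W\to I$ which equal $s$ near $\d W$.
Given $h,h'\in\G$, we get $h\ast h'\in\G$ by stacking $h'$ on top of
$h$ and rescaling. As with loops, this makes $\G$ a homotopy
associative H-space with homotopy unit $s$.

Let $J$ be the space of $3$-jets of functions $(\RR^n,0)\to(\RR,0)$
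for which $0$ is a regular, Morse or birth-death point. Let $\Gamma$
be the space of sections of the associated bundle over $W$ which
equal the jet of $s$ on $\d W$.

\begin{thm}[$h$-principle \cite{I84a}, see also \cite{EM00}]
\label{thm:h}
The $3$-jet map $\G\to\Gamma$ is $n$-connected.
\end{thm}

\begin{lem}[rational homotopy of $\G$]\label{lem:rank}
The space $\G$ is connected and
$\dim(\pi_q\G\otimes\RR)\leq\dim\mathcal H$.
\end{lem}

\begin{proof}
We follow \cite{I84b}. Let $\Lambda\subseteq J$ consist of the jets
with zero linear part. It is open in the vector space $P$ of all
jets with zero linear part, and $J$ is the union of
$(\RR^n-0)\times P$ and $\RR^n\times\Lambda$. So $J$ is homotopy
equivalent to the join of $S^{n-1}$ and $\Lambda$, which is the
$n$-fold suspension of $\Lambda$.

The Morse jets of index $i$ form a space equivalent to the
Grassmannian $G_i$ of $i$-planes in $\RR^n$. The birth-death jets
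between indices $i$ and $i+1$ form a two-sided hypersurface in
$\Lambda$. It is equivalent to the space $F_i$ of $i$-planes with a
unit normal vector. Thus $\Lambda$ is equivalent to the union of the
mapping cylinders of
\[
  G_0\leftarrow F_0\to G_1\leftarrow F_1\to\cdots\to G_n.
\]
Here $F_i\to G_i$ is a linear $S^{n-i-1}$-bundle and
$F_i\to G_{i+1}$ is a linear $S^i$-bundle. Working outward from
$G_m$, we obtain $\Lambda$ by attaching disk bundles of rank greater
than $m$ along their sphere bundles. So $\Lambda$ is connected, and
in degrees $\leq q$ it has the homology of $G_m$, which is that of
$BO$.

Consequently $J$ is $n$-connected, so $\Gamma$ is connected. The
rational Hurewicz theorem gives
\[
  \pi_{n+j}J\otimes\RR\cong\widetilde H_j(BO)\qquad(j\leq q).
\]
By obstruction theory, $\pi_q\Gamma$ has a finite filtration whose
quotients are subquotients of the groups
\[
  H^{n+j-q}(W,\d W;\pi_{n+j}J)\cong H_{q-j}(X;\pi_{n+j}J),
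  \qquad 0<j\leq q.
\]
The coefficients are constant because $W$ is oriented. The ranks of
these groups add up to $\dim\mathcal H$. Now apply
Theorem~\ref{thm:h}.
\end{proof}

\subsection{The dimension count}

By a \emph{family in $\G$} over a compact manifold $B$ we mean a
fiberwise GMF on $B\times W\to B$ which equals $s$ near
$B\times\d W$.

\begin{defn}[additive class]
An \emph{additive class} $\alpha$ assigns to every family $h$ in
$\G$ a class $\alpha(h)\in H^q(B)$. It is required to commute with
transverse pull-back and to satisfy
$\alpha(h\ast h')=\alpha(h)+\alpha(h')$.
\end{defn}

For example, $\g_h$ and the projection to $X$ give a map
$\psi_h:\Sig(h)\to BO\times X$. So each $c\in\mathcal H$ gives an
additive class
\[
  \kappa_c(h)=p^\Sig_\ast\psi_h^\ast(c).
\]
Framed components of $\Sig(h)$ contribute nothing to $\kappa_c(h)$,
since $c$ vanishes on $\{pt\}\times X$.

\begin{defn}[test family]
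Let $\pi:K\to X$ be the bundle of oriented $m$-planes in $TX$, and
let $\xi$ be the tautological bundle on $K$. A \emph{test family} is
a family $h$ in $\G$ over $K$ which is framed except along one
section of Morse points. This section is required to lie over $\pi$
and to have negative eigenspace bundle $\xi$.
\end{defn}

\begin{prop}[detection]\label{prop:detect}
An additive class which vanishes on a test family vanishes on every
family.
\end{prop}

\begin{proof}
By transversality, every map from a compact manifold to $\G$ is
homotopic to a family, and the same holds for homotopies. Every
finite complex is homotopy equivalent to a compact manifold. So an
additive class is the same as a primitive element of $H^q(\G)$. Such
an element vanishes on Pontrjagin products of homology classes of
positive degree.

By the Milnor-Moore theorem \cite[Appendix]{MM}, the real Pontrjagin
ring of a connected homotopy associative H-space is generated by the
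image of the Hurewicz map. So an additive class is determined by its
values on $\pi_q\G$. By Lemma~\ref{lem:rank}, the vector space
$\mathcal A$ of additive classes satisfies
\begin{equation}\label{eq:count}
  \dim\mathcal A\leq\dim\mathcal H.
\end{equation}

Let $h$ be a test family. Since $m$ is even, the composition
\[
  \mathcal H\xrightarrow{\ c\,\mapsto\,\kappa_c\ }\mathcal A
  \xrightarrow{\ \alpha\,\mapsto\,\alpha(h)\ }H^q(K)
\]
is pull-back along $(\xi,\pi):K\to BO\times X$. It is injective,
because $K\to BSO(m)\times X$ is $(\dim X-m)$-connected and
$H^j(BO)\cong H^j(BSO(m))$ for $j<m$. By \eqref{eq:count} the first
arrow is an isomorphism. So the second is injective.
\end{proof}

\section{Proof of the Framing Principle}

\begin{enumerate}
\item Extension to a cylinder
\item The universal formula
\item Computation of the universal class
\end{enumerate}

We first prove the Framing Principle with an undetermined
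characteristic class in place of the Chern character. Then we use
that formula to determine the class. We keep the notation of
Section~\ref{sec:additive}.

\subsection{Extension to a cylinder}

Let $\F$ be a Hermitian coefficient system on $X$. Since
$H_\ast(W,X\times0;\F)=0$, the class $\t_k(h;\F)$ is defined for
every family $h$ in $\G$. By (T1) and (T2), it is an additive class.

\begin{lem}[extension lemma]\label{lem:extend}
Let $E\subseteq B\times X\times[0,1)$ be a subbundle on which $\F$
is admissible, and let $f$ be a fiberwise GMF on $E$. Suppose that,
for some $\e>0$, the part of $E$ where $s\leq\e$ is
$\d_0E\times[0,\e]$, and that $f=s$ there. Then there is a family
$h$ in $\G$ over $B$ with the following properties.
\begin{enumerate}
\item[(i)] $\Sig(h)$ is the disjoint union of $\Sig(f)$ and framed
components. On $\Sig(f)$, the functions $h$ and $f$ have the same
indices and $\g_h=\g_f$.
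\item[(ii)] $\t_k(h;\F)=\t_k(f;\F)-\t_k(E,\d_0E;\F)$.
\item[(iii)] If $E\subseteq U\times I$ for a given open set
$U\subseteq B\times X$, then near the complement of $U\times I$ the
function $h$ depends only on $s$ and has positive derivative.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a fiberwise tubular neighborhood $T\subseteq U\times[0,1)$ of
$E$, with coordinates $(x,y)$, where $x\in E$ and $|y|\leq1$. After
decreasing $\e$, we may assume that the part of $T$ where $s\leq\e$
is a product with $[0,\e]$. Choose smooth functions $a,b:I\to I$ as
follows.
\begin{itemize}
\item $a(s)=s$ near $0$, $a'>0$ on $[0,\e)$, and $a=1$ on $[\e,1]$.
\item $b(t)=1-t$ near $0$, $b'<0$ on $[0,1)$, and $b$ vanishes to
infinite order at $1$.
\end{itemize}
Define $\hat f:B\times W\to I$ to be $a(s)$ outside $T$, and on $T$
put
\[
  \hat f=b(|y|^2)f(x)+\bigl(1-b(|y|^2)\bigr)a(s).
\]
This function is continuous, is smooth where $\hat f<1$, and equals
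$s$ near $s=0$. For $s<\e$ we have $\d\hat f/\d s=b+(1-b)a'>0$. For
$s\geq\e$ we have $1-\hat f=b(|y|^2)(1-f(x))$ on $T$, and $\hat f=1$
outside $T$. So the fiberwise critical points of $\hat f$ below
level $1$ are exactly those of $f$. Near $E$,
\begin{equation}\label{eq:near E}
  \hat f(x,y)=f(x)+\bigl(a(s(x))-f(x)\bigr)|y|^2,
\end{equation}
and the coefficient of $|y|^2$ is $1-f>0$ on $\Sig(f)$.

Take $c\in(0,1)$ above all critical values of $f$. Cut $B\times W$
into the bundles
\[
  N_f=\hat f^{-1}[0,c],\qquad N'_f=\hat f^{-1}[c,1].
\]
Put $h=\hat f$ near $N_f$ and $h=s$ near $s=1$. Near the complement
of $U\times I$, join these by a function of $s$ with positive
derivative. By Theorem~\ref{thm:FFT}, $h$ extends over $N'_f$ as a
framed function with values in $[c,1]$. Then (i) and (iii) hold.

By \eqref{eq:near E}, Lemma~\ref{lem:normal} applies to
$E\cap N_f\subseteq N_f$. The set $E\cap N_f=f^{-1}[0,c]$ is $E$
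with a collar removed. So $C_\ast(h|N_f;\F)\simeq C_\ast(f;\F)$.
Since $(W,X\times0)$ is acyclic, the relative fiber homology of
$N'_f$ is that of $N_f$ shifted by one degree, as a $\pi_1B$-module.
Therefore (T2) applies and gives
\begin{equation}\label{eq:sum}
  \t_k(h;\F)=\t_k(f;\F)+\t_k(N'_f,\d_0N'_f;\F).
\end{equation}

To find the last term, choose a framed function $g$ on $E$ which
agrees with $f$ for $s\leq\e$ and near $\d_1E$. Let $f_u=(1-u)f+ug$
for $u\in I$. We may assume that $c$ lies above the fiberwise
critical values of all the $f_u$. The calculation above shows that
$c$ is a fiberwise regular value of every $\hat f_u$. So $N'_f$ and
$N'_g$ are fiberwise isotopic and have the same torsion.

Now carry out the construction with $g$ in place of $f$. The
resulting function on $B\times W$ is framed everywhere. So it has
the same torsion as the framed function $s$, namely zero. Equation
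\eqref{eq:sum} becomes
\[
  0=\t_k(E,\d_0E;\F)+\t_k(N'_g,\d_0N'_g;\F).
\]
Subtracting this from \eqref{eq:sum} gives (ii).
\end{proof}

\subsection{The universal formula}

By (T1), the torsion of the sphere bundle $S(\xi\oplus\RR)$ is a
characteristic class of oriented $m$-plane bundles $\xi$. Since
$2k<m$, there is a unique class $z_k\in H^{2k}(BO;\RR)$ such that
\[
  z_k(\xi)=\t_k(S(\xi\oplus\RR))
\]
for all such $\xi$.

\begin{thm}[universal formula]\label{thm:universal}
Under the hypotheses of Theorem~\ref{thm:FP},
\[
  \t_k(E,\d_0E;\F)=\t_k(f;\F)+r\,p^\Sig_\ast z_k(\g_f)
  \qquad\text{for all }k\geq1.
\]
\end{thm}

\begin{proof}
\underline{Step 1} (cylinders). Let $X$ be as in
Section~\ref{sec:additive}, and let $\F$ be a Hermitian coefficient
system of rank $r$ on $X$. We claim that the additive class
\[
  \alpha(h)=\t_k(h;\F)+r\,p^\Sig_\ast z_k(\g_h)
\]
is zero. By Proposition~\ref{prop:detect}, it is enough to find one
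test family on which it vanishes.

Choose a metric on $X$ and a small $\delta>0$. Embed the bundle
$S(\xi\oplus\RR)\to K$ in $K\times W$ by
\[
  (v,t)\mapsto\bigl(\exp(\delta v),\tfrac12+\delta t\bigr).
\]
It lies in $U\times I$, where $U\subseteq K\times X$ is the bundle
of open $2\delta$-balls centered on the graph of $\pi$. The
restriction of $s$ to each sphere has two critical points. The
minimum is framed. The maximum lies over $\pi$ and has negative
eigenspace $\xi$. So Lemma~\ref{lem:extend}, with coefficients
$\CC$, produces a test family $h$. By (ii) and
Lemma~\ref{lem:ordered},
\[
  \t_k(h)=0-\t_k(S(\xi\oplus\RR))=-z_k(\xi).
\]

Next we insert the coefficients. Use the product metric near the
complement of $U\times I$. By (iii), the gradient trajectories there
are straight segments from $s=0$ to $s=1$. So this complement can be
excised from the filtered complexes of
subsection~\ref{subsec:complex}. The fibers of $U\times I\to K$ are
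contractible, so on $U\times I$ the system $\F$ is pulled back from
the system $V=\pi^\ast\F$ on $K$. Hence
$C_\ast(h;\F)\simeq C_\ast(h)\otimes V$. By (T3),
\[
  \alpha(h)=-r\,z_k(\xi)+r\,z_k(\xi)=0.
\]

\underline{Step 2} (general case). Given $E$, $\F$ and $f$, embed
$E$ in a Euclidean space of large dimension. Let $X$ be the double
of a compact smooth regular neighborhood. Then $X$ is closed and
oriented, and it retracts to $E$. So $\F$ extends to $X$.

Keeping $\d_0E$ fixed, push $E$ from $X\times0$ into $X\times[0,1)$.
Do this so that a collar $f^{-1}[0,\e]$ goes to $\d_0E\times[0,\e]$
with $f=s$, and the rest of $E$ goes above level $\e$. Together with
$p$, this embeds $E$ in $B\times W$ as required in
Lemma~\ref{lem:extend}. For the resulting family $h$, Step 1 and
properties (i) and (ii) give
\[
  0=\alpha(h)
   =\t_k(f;\F)-\t_k(E,\d_0E;\F)+r\,p^\Sig_\ast z_k(\g_f).
  \qedhere
\]
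\end{proof}

\subsection{Computation of the universal class}

We find $z_k$ by applying Theorem~\ref{thm:universal} to two
examples. The first is a projective bundle, which appears in
\cite{I05} as an application of the Framing Principle.

\begin{lem}[sums of line bundles]\label{lem:sums}
For complex line bundles $\lambda_i$ we have
$z_k(\bigoplus\lambda_i)=\sum z_k(\lambda_i)$.
\end{lem}

\begin{proof}
Write $z_k(\lambda_1\oplus\cdots\oplus\lambda_l)=Z(x)$, where
$x=(x_1,\dots,x_l)$ and $x_i=c_1(\lambda_i)$. Since $z_k$ is a
polynomial in the Pontrjagin classes, $Z$ is symmetric, is even in
each variable, and is unchanged when a zero variable is appended.
Also $Z(0)=0$.

Let $\lambda_1,\dots,\lambda_l,\mu$ be the canonical line bundles on
a product of $l+1$ large complex projective spaces, and put
$t=c_1(\mu)$. Let $E$ be the projective bundle of
$\lambda_1\oplus\cdots\oplus\lambda_l\oplus\mu\oplus\CC$. Give the
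summands distinct weights $a_j\in(0,1)$. Then
$f[w]=\sum a_j|w_j|^2/|w|^2$ is a fiberwise Morse function whose
critical points are the summands. The negative eigenspace at a
summand $L$ is the sum of the bundles $\operatorname{Hom}(L,L')$
over the summands $L'$ of smaller weight. By
Lemma~\ref{lem:ordered} and Theorem~\ref{thm:universal}, the class
$p^\Sig_\ast z_k(\g_f)$ equals $\t_k(E)$. So it is independent of
the weights.

Give $\mu$ and $\CC$ the two largest weights, in either order.
Comparing the results, with $\mathbf 1=(1,\dots,1)$, we get
\[
  Z(x)+Z(x-t\mathbf 1,-t)=Z(x-t\mathbf 1)+Z(x,t).
\]
So $R(x,t)=Z(x,t)-Z(x)$ satisfies $R(x-t\mathbf 1,t)=R(x,t)$. For
$t\neq0$, the polynomial $u\mapsto R(x+u\mathbf 1,t)$ is therefore
periodic, hence constant. This gives $\sum_i\d R/\d x_i=0$. Changing
the sign of $x_i$ changes the sign of the $i$-th term of this sum
and fixes the others. So each term is zero, and
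$R(x,t)=R(0,t)=Z(t)$. The lemma follows by induction on $l$.
\end{proof}

\begin{lem}[line bundles]\label{lem:line}
For a complex line bundle $\lambda$ we have
$z_k(\lambda)=-\t_k(S(\lambda))$.
\end{lem}

\begin{proof}
Let $D$ be the unit disk bundle of $\lambda$, with
$\d_0D=\emptyset$. The function $(1+|w|^2)/2$ is framed, so
$\t_k(D)=0$ by Lemma~\ref{lem:ordered}.

Take a radial function $\rho:D\to(0,1]$ with $\rho^{-1}(1)=\d D$
which has a nondegenerate local maximum at $0$, equals
$\frac14+(|w|-\frac12)^2$ near $|w|=\frac12$, and has no other
critical points. Let $g$ be a framed function on $S(\lambda)$. Let
$\beta$ be a cutoff function supported in $(0,1)$ and equal to $1$
near $\frac12$. For small $\delta>0$,
\[
  f(w)=\rho(w)+\delta\beta(|w|)\,g(w/|w|)
\]
is a fiberwise GMF. Its critical points are those of $g$, which are
framed, and the zero section, which has negative eigenspace bundle
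$\lambda$.

Cut along a regular level between these two sets. The lower piece
has torsion $\t_k(S(\lambda))$ by Lemma~\ref{lem:normal}, and the
upper piece has torsion zero by Lemma~\ref{lem:ordered}. By (T2) and
Theorem~\ref{thm:universal},
\[
  0=\t_k(D)=\t_k(S(\lambda))+z_k(\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FP}]
The class $z_{2k+1}$ is zero because $H^{4k+2}(BO;\RR)=0$. For a
complex line bundle $\lambda$ we have
$\frac12ch_{2k}(\lambda\otimes_\RR\CC)=ch_{2k}(\lambda)$. So
Lemmas~\ref{lem:sums} and \ref{lem:line}, together with (T4), give
\[
  z_{2k}(\g)=(-1)^k\zeta(2k+1)\,\tfrac12ch_{2k}(\g\otimes\CC)
\]
whenever $\g$ is a sum of complex line bundles. Such sums detect
$H^\ast(BO;\RR)$, so this holds for every real vector bundle $\g$.
Substitute these values into Theorem~\ref{thm:universal}.
\end{proof}

\end{document}
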